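\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\dimh{\dim_{\rm H}}
\def\hh{\widehat h}

\begin{document}

\title{Generic points and large deviations on submanifolds of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For multiplication by an integer $b\geq 2$ on the $d$-torus, we determine the Hausdorff dimension of the generic points of any ergodic measure $\mu$ on a given non-resonant $k$-dimensional submanifold. It equals $\max\{0,\dim\mu-(d-k)\}$, once the points with a resonant tangent plane are removed. No Diophantine condition is imposed and no translate of the manifold is exceptional. We also obtain large deviation principles for initial points distributed on the manifold. As an application, Eggleston's formula extends to the simultaneous digit statistics of $x$ and $1/x$, or of $x,x^2,\ldots,x^d$. An example shows that the dimension formula may fail for non-ergodic measures.
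\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

The subject of this paper is the multifractal analysis of multiplication by an integer when the initial point is confined to a submanifold. The model problem is to find the size of the set of real numbers $x$ for which $x$ and $1/x$, or $x,x^2,\ldots,x^d$, all have prescribed digit statistics in the same base.

We begin with some notation. Fix integers $b\geq 2$ and $1\leq k<d$. Logarithms and entropies are taken to base $b$. Let $Tx=bx$ on $\T^d=\R^d/\Z^d$ and let $\lambda$ be the Haar measure. Write $\M$ for the space of Borel probability measures on $\T^d$, and $\M(T)$ for the $T$-invariant ones. The entropy $h(\mu)$ of $\mu\in\M(T)$ lies in $[0,d]$, and for ergodic $\mu$ it is the dimension of $\mu$. For $x\in\R^d$, read modulo $\Z^d$, put
$$
E_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx},\qquad G_\mu=\{x\in\R^d:\;E_n(x)\to\mu\}.
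$$
The elements of $G_\mu$ are the {\it $\mu$-generic points}. It is classical that $\dimh G_\mu=h(\mu)$ (see \cite{Bow73,PfSu07}). This refines Eggleston's formula \cite{Egg49} for digit frequencies, and underlies the multifractal analysis of Birkhoff averages \cite{FFW01}.

Now let $M\subset\R^d$ be a $C^1$ submanifold of dimension $k$. The slicing theorems of Marstrand and Mattila \cite{Mat95} suggest that
\begin{equation}\label{e-1.1}
\dimh(G_\mu\cap M)=\max\{0,\;h(\mu)-(d-k)\}.
\end{equation}
These theorems, however, concern typical positions of $M$, and give no information about a particular manifold such as the hyperbola $xy=1$.

For a particular $M$, upper bounds of this type belong to the circle of Furstenberg's intersection conjecture, which was proved by Shmerkin \cite{Shm19} and Wu \cite{Wu19}. Much less is known about lower bounds. If $x$ is typical for a non-atomic self-similar measure and $f$ is analytic and not affine, then $f(x)$ is normal; see \cite{BaBa25} and the earlier work \cite{HoSh15}. In this way one can prescribe one coordinate, while the others become normal. The normality of reciprocals and of polynomial values is studied further in \cite{BeMa22,Man25,Man26}. Yu \cite{Yu23} proposed the analogue of (\ref{e-1.1}) for a missing-digit set $K$ in place of $G_\mu$. For sets $K$ of large Fourier $\ell^1$-dimension he obtained the upper bound, and a lower bound for the box dimension in which $k$ is replaced by an exponent not exceeding $k/2$. See \cite{LSW26} for recent work on the circle, and \cite{LLVZ23} for shrinking targets on curves. As far as we know, the lower bound in (\ref{e-1.1}) has been open even for the hyperbola and a product of two biased Bernoulli measures.

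Some hypothesis on $M$ is necessary. If $M$ is the diagonal in $\R^2$, then $G_\mu\cap M$ is empty for every $\mu$ of entropy greater than $1$. We shall see that it is enough to exclude rational obstructions of this kind. A linear subspace of $\R^d$ is {\it rational} if it is spanned by integer vectors.

\begin{de}{\rm
A $k$-dimensional linear subspace $V$ is {\it non-resonant} if
$$\dim(V+R)=\min\{d,\;k+\dim R\}\quad\mbox{for every rational subspace }R.$$
Let $M^*$ be the set of points of $M$ at which the tangent plane is non-resonant. We call $M$ {\it non-resonant} if $M\setminus M^*$ is covered by countably many $C^1$ submanifolds of $M$ of dimension $k-1$.}
\end{de}

A connected analytic manifold is non-resonant as soon as $M^*\neq\emptyset$. Indeed, each $R$ then fails the condition on a proper analytic subset, and such a set is covered by countably many hypersurfaces. In particular, a connected analytic curve is non-resonant unless some non-zero integer linear form is constant on it. For non-resonant curves and planes, $M\setminus M^*$ is countable, so $M^*$ may be replaced by $M$ in all the dimension formulas below.

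If $\mu=\int\theta\,dm(\theta)$ is the ergodic decomposition of $\mu\in\M(T)$, define
$$\hh(\mu)=\int\max\{0,\;h(\theta)-(d-k)\}\,dm(\theta).$$
We adopt the convention $\dimh\emptyset=0$. The main results are the following three theorems.

\begin{thm}\label{thm-1.2}
Let $M$ be non-resonant and $\mu\in\M(T)$.
\begin{itemize}
\item[(i)] If $h(\mu)\geq d-k$, then $G_\mu\cap M^*$ is dense in $M$ and
$$\dimh(G_\mu\cap M^*)\geq h(\mu)-(d-k).$$
\item[(ii)] $\dimh(G_\mu\cap M^*)\leq\hh(\mu)$.
\end{itemize}
In particular, if $\mu$ is ergodic, then $\dimh(G_\mu\cap M^*)=\max\{0,h(\mu)-(d-k)\}$.
\end{thm}

The main point is (i). It needs no curvature, and it applies for instance to every line of irrational slope in the plane, Liouville slopes included. For non-ergodic $\mu$ the two bounds may differ, and each of them can be attained (Example \ref{ex-7.1}).

For a continuous function $\phi$ on $\T^d$, write $S_n\phi=\sum_{j<n}\phi\circ T^j$ and
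$$
P(\phi)=\max_{\mu\in\M(T)}\Big\{h(\mu)+\int\phi\,d\mu\Big\},\qquad \beta(\phi)=\max_{\mu\in\M(T)}\int\phi\,d\mu.
$$
We shall meet the condition
\begin{equation}\label{e-1.2}
P(\phi)-\beta(\phi)\geq d-k.
\end{equation}
Since $P(\phi)\geq d+\min\phi$, it holds whenever $\max\phi-\min\phi\leq k$.

\begin{thm}\label{thm-1.3}
Let $M$ be non-resonant and let $\Phi:\T^d\to\R^l$ be continuous. For $w\in\R^l$, put $H(w)=\sup\{h(\mu):\mu\in\M(T),\ \int\Phi\,d\mu=w\}$. If $H(w)\geq d-k$, then
$$
\dimh\{x\in M^*:\;S_n\Phi(x)/n\to w\}\geq H(w)-(d-k).
$$
Equality holds if $H(w)=P(q\cdot\Phi)-q\cdot w$ for some $q\in\R^l$ such that $q\cdot\Phi$ satisfies {\rm(\ref{e-1.2})}.
\end{thm}

Our third theorem is about large deviations. By a {\it chart} we mean a $C^1$ embedding $\psi:[0,1]^k\to M$, and $|\cdot|$ denotes $k$-dimensional volume when applied to sets. Let $I(\mu)=d-h(\mu)$ if $\mu\in\M(T)$ and $h(\mu)\geq d-k$, and let $I(\mu)=\infty$ for all other $\mu\in\M$. This is the rate function of Haar measure, cut off at height $k$.

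\begin{thm}\label{thm-1.4}
Let $\psi$ be a chart of a non-resonant manifold $M$.
\begin{itemize}
\item[(i)] For every $y\in\R^d$ and every open $\mathcal O\subset\M$,
$$\liminf_{n\to\infty}\frac1n\log|\{u:\;E_n(\psi(u)+y)\in\mathcal O\}|\geq-\inf_{\mathcal O}I.$$
\item[(ii)] For Lebesgue almost every $y$ and every closed $\C\subset\M$,
$$\limsup_{n\to\infty}\frac1n\log|\{u:\;E_n(\psi(u)+y)\in\C\}|\leq-\inf_{\C}I.$$
\item[(iii)] If $M$ is an affine plane and $\phi$ satisfies {\rm(\ref{e-1.2})}, then, uniformly in $y\in\R^d$,
$$\lim_{n\to\infty}\frac1n\log\int_{[0,1]^k}b^{S_n\phi(\psi(u)+y)}\,du=P(\phi)-d.$$
\end{itemize}
\end{thm}

We give three applications. The first solves the model problem.

\begin{cor}\label{cor-1.5}
Let $f_1,\ldots,f_d$ be real analytic functions on an open interval $J$, no non-trivial integer combination of which is constant. Let $\mu_1,\ldots,\mu_d$ be ergodic measures for multiplication by $b$ on $\T$. Then
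$$
\dimh\{x\in J:\;f_i(x)\mbox{ is $\mu_i$-generic for all }i\}=\max\Big\{0,\;1-\sum_{i=1}^d(1-h(\mu_i))\Big\}.
$$
\end{cor}

For example, take $b=2$ and $0<p<1$. The numbers $x$ such that $x$ and $1/x$ both have the block frequencies of a $(p,1-p)$ coin form a set of dimension $\max\{0,\,-2p\log p-2(1-p)\log(1-p)-1\}$.

The second application is Yu's formula with exceptional digits of density zero allowed. It needs no largeness assumption.

\begin{cor}\label{cor-1.6}
Let $M$ be non-resonant and let $K\subset\T^d$ be non-empty and closed, with $TK\subset K$. Then
$$
\dimh\Big\{x\in M^*:\;\frac1n\sum_{j<n}{\rm dist}(T^jx,K)\to0\Big\}=\max\{0,\;\dimh K-(d-k)\}.
$$
\end{cor}

The third says that normality of polynomial values can be prescribed freely, apart from the well-known invariance under rational multiples.

\begin{cor}\label{cor-1.7}
Let $\mathcal Q$ be the set of non-zero integer polynomials of degree at most $d$ without constant term, and let $\mathcal S\subset\mathcal Q$. There is a set of Hausdorff dimension $1$ of real numbers $x$ with the following property: for $p\in\mathcal Q$, the number $p(x)$ fails to be normal to base $b$ if and only if $p$ is a rational multiple of an element of $\mathcal S$.
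\end{cor}

\begin{re}{\rm
\begin{itemize}
\item[(i)] We construct generic points by choosing their digits block by block. After each block, the position of $M$ relative to the current cube is described by a transversal offset. Most offsets admit many suitable continuations, but we cannot choose the offsets at will. The key step, Lemma \ref{lem-5.3}, shows that a random choice of digits rarely visits the unfavourable offsets, wherever it starts. Following relative positions under renormalization is an idea of Moreira and Yoccoz \cite{MoYo01}. A related equidistribution theorem, for random walks whose step distribution does not depend on the position, is due to Dayan, Ganguly and Weiss \cite{DGW24}.
\item[(ii)] Two questions remain open here. We do not decide whether $G_\mu\cap M$ is empty when $h(\mu)<d-k$. Also, Corollary \ref{cor-1.6} does not produce points of $K\cap M$ itself.
\end{itemize}}
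\end{re}

The paper is arranged as follows. Section \ref{S-2} collects the known results that we use. In Section \ref{S-3} we compute the dimension of non-resonant projections of ergodic measures. Sections \ref{S-4} and \ref{S-5} contain the upper and the lower counting estimates. The results stated above are proved in Section \ref{S-6}, and Section \ref{S-7} gives the non-ergodic example. Appendix \ref{A} lists the main notation.

\section{Preliminaries}\label{S-2}

\subsection{Empirical measures}
We metrize $\M$ by
$$\rho(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\;f\mbox{ is $1$-Lipschitz on }\T^d\Big\}.$$
This distance is convex in each argument and bounded by $\sqrt d$. Let $A=\{0,\ldots,b-1\}^d$ be the set of digits. Summing geometric series gives two estimates:
\begin{equation}\label{e-2.1}
\rho(E_n(x),E_n(y))\leq b^n|x-y|/n,
\end{equation}
and, if the expansions of $x,y\in[0,1)^d$ differ in at most $l$ of the first $n$ places,
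\begin{equation}\label{e-2.2}
\rho(E_n(x+v),E_n(y+v))\leq\sqrt d\,(l+1)/n\qquad\mbox{for all }v\in\R^d.
\end{equation}

The coding map $A^{\mathbb N}\to\T^d$ is finite-to-one, so it preserves the entropy of invariant measures. The function $h$ is affine and upper semi-continuous. The following facts are inherited from the full shift.

\begin{thm}[\cite{EKW94}]\label{thm-2.1}
Let $\mu\in\M(T)$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] For every $r>0$ there is an ergodic $\mu'$ with $\rho(\mu,\mu')<r$ and $h(\mu')>h(\mu)-\epsilon$.
\item[(ii)] For every sufficiently small $r>0$ and all large $n$,
$$b^{n(h(\mu)-d-\epsilon)}\leq\lambda\{x:\;\rho(E_n(x),\mu)<r\}\leq b^{n(h(\mu)-d+\epsilon)}.$$
\end{itemize}
\end{thm}

\subsection{Concentration}
Let $f$ be a function of $n$ independent random variables which changes by at most $1$ when one variable is changed. McDiarmid's inequality \cite{McD89} says that $\PP(f-\EE f\geq t)$ and $\PP(f-\EE f\leq-t)$ are at most $\exp(-2t^2/n)$. Applied to the Hamming distance from a set, it gives the following form of the blowing-up lemma.

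\begin{lem}\label{lem-2.2}
Let $\epsilon>0$, and let $Y_n\subset A^n$ have proportion at least $b^{-\epsilon n}$. Then the proportion of words within Hamming distance $n\sqrt{\epsilon\ln b}$ of $Y_n$ tends to $1$.
\end{lem}

\subsection{Entropy and convolutions}
For a linear subspace $U$, let $\pi_U$ be the orthogonal projection onto $U^\perp$, so that $U$ is its kernel. For a bounded random vector $Y\in\R^d$ and real $s\geq0$, put
$$[Y]_s=\lfloor b^sY\rfloor\in\Z^d,\qquad H_s(Y\mid\mathcal G)=H([Y]_s\mid\mathcal G).$$
We write $H_s(\nu)=H_s(Y)$ if $Y$ has law $\nu$. Unless stated otherwise, implied constants depend only on $b$ and $d$.

We use the following facts without comment. The quantity $H_s(Y\mid\mathcal G)$ changes by $O(1)$ if $s$ is changed by $O(1)$, if $Y$ is moved by $O(b^{-s})$, or if $Y$ is translated by a $\mathcal G$-measurable vector. It increases by at most $O(1)$ under an orthogonal projection. Entropy and conditional entropy are concave in the law; in particular $H_s(\nu*\theta)\geq H_s(\theta)-O(1)$.

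Let $\tau=\log 2$, so that $b^{\tau i}=2^i$, and put $\overline H_m(\nu)=H_{\tau m}(\nu)/(\tau m)$. A {\it level-$i$ component} of $\nu$ is obtained by conditioning $\nu$ on a dyadic cube of side $2^{-i}$ and rescaling that cube to $[0,1)^d$. A random component is obtained by choosing the cube according to $\nu$. We need Hochman's inverse theorem, which we state in a slightly weakened form.

\begin{thm}[{\cite[Theorem 2.8]{Hoc15}}]\label{thm-2.3}
For every $\epsilon>0$ and $m\in\mathbb N$ there is $\delta>0$ such that the following holds for all large $n$. If $\theta,\nu$ are probability measures on $[-d,d]^d$ with $\overline H_n(\nu*\theta)<\overline H_n(\theta)+\delta$, then there are subspaces $V_0,\ldots,V_n$ of $\R^d$ such that, for $i$ uniform in $\{0,\ldots,n\}$, each of the following has probability greater than $1-\epsilon$.
\begin{itemize}
\item[(a)] A random level-$i$ component $\theta'$ of $\theta$ satisfies
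$$\overline H_m(\theta')\geq\overline H_m(\pi_{V_i}\theta')+\dim V_i-\epsilon-O(1/m).$$
\item[(b)] A random level-$i$ component of $\nu$ gives mass at least $1-\epsilon$ to the $\epsilon$-neighbourhood of some translate of $V_i$.
\end{itemize}
\end{thm}

\section{Projections of ergodic measures}\label{S-3}

In this section $\omega=(\omega_j)_{j\in\Z}$ is a stationary ergodic process with values in $A$ and entropy $h$. Let $\sigma$ be the shift and $\P_i$ the $\sigma$-algebra generated by $(\omega_j)_{j\leq i}$. Write $\omega_i^j=(\omega_i,\ldots,\omega_j)$ and
$$
X=\sum_{j\geq1}\omega_jb^{-j},\qquad X_n=\sum_{j=1}^n\omega_jb^{-j},\qquad X^{(i)}=X\circ\sigma^i.
$$
For a subspace $U$ define
$$
\alpha(U)=\lim_{n\to\infty}\frac1nH_n(\pi_UX),\qquad e_n(U)=H_n(\pi_UX\mid\P_0).
$$
The limit exists by Lemma \ref{lem-3.2} below. Clearly $\alpha(\{0\})=h$ and $\alpha(\R^d)=0$.

\begin{thm}\label{thm-3.1}
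If $V$ is non-resonant of dimension $k$, then $\alpha(V)=\min\{h,d-k\}$.
\end{thm}

For $d=2$ this follows from the theorem of Jordan and Rapaport \cite{JoRa21}, combined with the separation argument in \cite[Theorem 1.6]{Hoc14}. Our proof uses the local entropy averages of Hochman and Shmerkin \cite{HoSh12}. Lemma \ref{lem-3.4} follows the scheme of \cite{Hoc14,Hoc15} for self-similar measures. The use of semi-continuity along approximate integer relations in Lemma \ref{lem-3.5} is modelled on Rapaport \cite{Rap22}. Related entropy increase arguments appear in \cite{LPZ26}.

\subsection{Basic properties}

\begin{lem}\label{lem-3.2}
\begin{itemize}
\item[(i)] $\alpha(U)$ exists and equals $\lim_n e_n(U)/n$. Moreover, $\alpha(U)\leq H(\pi_UX_n)/n$ for every $n$.
\item[(ii)] $\alpha$ is lower semi-continuous on each Grassmannian.
\item[(iii)] If $U\subset U'$, then $\alpha(U')\leq\alpha(U)\leq\alpha(U')+\dim U'-\dim U$.
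\item[(iv)] $\alpha(U+U')+\alpha(U\cap U')\leq\alpha(U)+\alpha(U')$ for all $U,U'$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Y=\pi_UX$. Given $\P_n$, the variable $[Y]_n$ takes $O(1)$ values. Hence
$$
e_{n+m}(U)-e_n(U)=H([Y]_{n+m}\mid[Y]_n,\P_0)\geq H_{n+m}(Y\mid\P_n)-O(1)\geq e_m(U)-O(1).
$$
By Fekete's lemma, $\lim e_n(U)/n=\sup_n(e_n(U)-C)/n$ for every sufficiently large constant $C=C(b,d)$. Also
$$0\leq H_n(Y)-e_n(U)\leq H(\omega_1^n)-H(\omega_1^n\mid\P_0)+O(1)=o(n).$$
So $\alpha(U)$ exists and equals this limit. The last claim in (i) holds because $\pi_UX_{jn}$ is a function of $j$ shifted copies of $\pi_UX_n$.

If $\|\pi_U-\pi_{U'}\|\leq b^{-n}$, then $|e_n(U)-e_n(U')|=O(1)$. With the supremum formula, this gives (ii). Part (iii) follows by counting cubes.

Finally, up to a number of choices that is bounded in terms of $U$ and $U'$, each of $[\pi_UX]_n$ and $[\pi_{U'}X]_n$ determines $[\pi_{U+U'}X]_n$, and together they determine $[\pi_{U\cap U'}X]_n$. So (iv) follows from the submodularity of entropy.
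\end{proof}

\subsection{Unsaturated subspaces}
Call a subspace $R$ {\it unsaturated} if
$$\alpha(R)<\alpha(U)+\dim U-\dim R\qquad\mbox{for all }U\supsetneq R.$$
Throughout this subsection $R\neq\R^d$ is unsaturated, $\pi=\pi_R$, and $\theta_\omega$ is the conditional law of $\pi X$ given $\P_0$.

\begin{lem}\label{lem-3.3}
For every $\epsilon>0$ there is $\delta>0$ such that, for all large $N$, some event $\Omega_N\in\P_0$ of probability greater than $1-\epsilon$ has the following property. If $\omega\in\Omega_N$ and $\nu$ is a probability measure on $[0,1)^d$ with $H_N(\nu)>\epsilon N$, then
$$H_N(\nu*\theta_\omega)\geq H_N(\theta_\omega)+\delta N.$$
\end{lem}

\begin{proof}
Let $\mathcal U$ be the compact set of subspaces $U\supset R$, and put $\ell(U)=\dim U-\dim R$. By Lemma \ref{lem-3.2}(ii) there is $\kappa\in(0,1)$ such that $\alpha(U)+(1-\kappa)\ell(U)\geq\alpha(R)$ on $\mathcal U$. Define
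$$
F_s(\omega)=\inf_{U\in\mathcal U}\Big\{\frac1sH_s(\pi_U\theta_\omega)+(1-\kappa)\ell(U)\Big\}.
$$
To ensure measurability, take the infimum over a countable dense set containing $R$; this changes it by $O(1/s)$. We divide the proof into two steps.

\medskip
\noindent{\sl Step 1.} {\em $\EE(\alpha(R)-F_s)^+\to0$ as $s\to\infty$.}

We may assume that $s$ is an integer. Fix $\eta>0$ and $U_0\in\mathcal U$. For a large integer $m$, put $g(\omega)=H_m(\pi_{U_0}\theta_\omega)$, so that $\EE g=e_m(U_0)$. Let $U\in\mathcal U$ satisfy $\|\pi_U-\pi_{U_0}\|\leq b^{-m}$. Conditioning further on $\P_j$, as in Lemma \ref{lem-3.2}, gives
$$
H_{j+m}(\pi_U\theta_\omega)-H_j(\pi_U\theta_\omega)\geq\EE(g\circ\sigma^j\mid\P_0)-O(1).
$$
Sum over $0\leq j<s$ to get
$$
\frac1sH_s(\pi_U\theta_\omega)\geq\EE\Big(\frac1{sm}\sum_{j<s}g\circ\sigma^j\;\Big|\;\P_0\Big)-O\Big(\frac1m+\frac ms\Big).
$$
The right-hand side does not depend on $U$. By the mean ergodic theorem it converges in $L^1$, as $s\to\infty$, to $e_m(U_0)/m-O(1/m)$. This exceeds $\alpha(U_0)-\eta$ if $m$ is large. Covering $\mathcal U$ by finitely many such neighbourhoods proves the claim.

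Take $U=R$, and recall that $\EE H_N(\theta_\omega)=e_N(R)$. It follows also that $H_N(\theta_\omega)/N\to\alpha(R)$ in $L^1$.

\medskip
\noindent{\sl Step 2.} {\em Application of the inverse theorem.}

Let $\eta>0$ be small in terms of $\epsilon$ and $\kappa$. Choose $m>1/\eta$ so that $s=\tau m$ satisfies $\EE(\alpha(R)-F_s)^+<\eta^2$. Let $2\delta$ be the constant of Theorem \ref{thm-2.3} for the parameters $2^{-m}$ and $m$. Put $n=\lceil N/\tau\rceil$ and $j(i)=\lceil\tau i\rceil$. Let $\Omega_N$ be the event that
$$
H_N(\theta_\omega)\leq(\alpha(R)+\eta)N\quad\mbox{and}\quad\frac1{n+1}\sum_{i=0}^n\EE\big(F_s\circ\sigma^{j(i)}\mid\P_0\big)\geq\alpha(R)-\eta.
$$
By Step 1 and Markov's inequality, $\PP(\Omega_N)>1-2\eta$ for large $N$.

Suppose that $\omega\in\Omega_N$ and $H_N(\nu*\theta_\omega)<H_N(\theta_\omega)+\delta N$. For large $N$, Theorem \ref{thm-2.3} provides subspaces $V_0,\ldots,V_n$. Put $U_i=R+V_i$, so that $\ell(U_i)\leq\dim V_i$.

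We compute under the conditional law given $\P_0$. The mean of $\overline H_m(\pi_{V_i}\theta')$ over the level-$i$ components $\theta'$ of $\theta_\omega$ is, up to an error $O(1/m)$, at least
$$
\frac1sH\big([\pi_{U_i}X]_{\tau i+s}\mid[\pi X]_{\tau i}\big).
$$
Given $\P_{j(i)}$, the variable $[\pi X]_{\tau i}$ takes $O(1)$ values. So the last expression is at least
$$
\EE\big(F_s\circ\sigma^{j(i)}\mid\P_0\big)-(1-\kappa)\dim V_i-O(1/m).
$$
On the other hand, by telescoping, the mean of $\overline H_m(\theta')$ over all components of levels $0,\ldots,n$ is $H_N(\theta_\omega)/N+O(m/n)$. Averaging (a) of Theorem \ref{thm-2.3}, we obtain for large $N$
$$
\alpha(R)+\eta\geq\alpha(R)+\frac{\kappa}{n+1}\sum_{i=0}^n\dim V_i-O(\eta).
$$
Thus $V_i=\{0\}$ for all but a proportion $O(\eta/\kappa)$ of the indices. For such $i$, a component $\nu'$ as in (b) has $\overline H_m(\nu')=O(1/m)$. Telescoping again gives $H_N(\nu)/N=O(\eta/\kappa)$, which is less than $\epsilon$ if $\eta$ is small.
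\end{proof}

\begin{lem}\label{lem-3.4}
For every integer $q\geq2$, we have $H_{qn}(\pi X_n)=\alpha(R)n+o(n)$.
\end{lem}

\begin{proof}
Put $Y=\pi X$ and $Z=\pi X_n$. Since $H_n(Z)=H_n(Y)+O(1)$, we must show that $\Delta_n:=H_{qn}(Z)-H_n(Z)$ is $o(n)$.

Fix $\epsilon>0$, and take $\delta$ and a large $N$ as in Lemma \ref{lem-3.3}. Let $i$ run through $n,n+N,n+2N,\ldots$, subject to $i+N\leq qn$. Let $\C_i\subset\P_i$ be generated by $[Z]_i$ and $\omega_{n+1}^i$. Let $\nu_i$ be the conditional law of $Z_i=b^iZ-[Z]_i$ given $\C_i$. The vector $b^iY-Z_i-\pi X^{(i)}$ is $\C_i$-measurable, so
\begin{equation}\label{e-3.1}
H_{i+N}(Y)-H_i(Y)\geq H_N(Z_i+\pi X^{(i)}\mid\C_i)-O(1).
\end{equation}

We claim that, if $i-n$ is large in terms of $N$, then
\begin{equation}\label{e-3.2}
H_N(Z_i+\pi X^{(i)}\mid\C_i)\geq\EE H_N(\nu_i*\theta_{\sigma^i\omega})-O(1).
\end{equation}
Let $p$ and $\bar p$ be the conditional laws of $\omega_{i+1}^{i+N}$ given $\P_i$ and given $\omega_{n+1}^i$, respectively. By martingale convergence, their expected total variation distance tends to $0$ as $i-n\to\infty$. Let $\nu_i'$ be the conditional law of $[Z_i]_N$ given $\C_i$.

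The variable $Z_i$ is $\P_i$-measurable and $\bar p$ is $\C_i$-measurable. Hence the conditional law of $([Z_i]_N,\omega_{i+1}^{i+N})$ given $\C_i$ is close on average to $\nu_i'\times\bar p$, and therefore to $\nu_i'\times p$. These laws live on a finite set that depends only on $N$, and there entropy is uniformly continuous. The pair $([Z_i]_N,\omega_{i+1}^{i+N})$ determines $Z_i+\pi X^{(i)}$ up to $O(b^{-N})$. This proves (\ref{e-3.2}).

Since $H_N(\nu_i)\leq dN$, the event $H_N(\nu_i)>\epsilon N$ has probability at least $\EE H_N(\nu_i)/(dN)-\epsilon$. Lemma \ref{lem-3.3} now gives
\begin{equation}\label{e-3.3}
\EE H_N(\nu_i*\theta_{\sigma^i\omega})\geq e_N(R)+\frac\delta d\,\EE H_N(\nu_i)-2\delta\epsilon N-O(1).
\end{equation}
The mutual information of $\omega_1^n$ and $\omega_{n+1}^{qn}$ is $o(n)$, and $Z$ is a function of $\omega_1^n$. Hence
$$
\sum_i\EE H_N(\nu_i)\geq\sum_iH([Z]_{i+N}\mid[Z]_i,\omega_{n+1}^{qn})\geq\Delta_n-o(n).
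$$
Sum (\ref{e-3.1})--(\ref{e-3.3}) over $i$, omitting a number of terms that is bounded independently of $n$. Since $H_{qn}(Y)-H_n(Y)=(q-1)\alpha(R)n+o(n)$, we obtain
$$
\frac\delta d\limsup_{n\to\infty}\frac{\Delta_n}n\leq(q-1)\Big(\alpha(R)-\frac{e_N(R)}N+2\delta\epsilon+O\Big(\frac1N\Big)\Big).
$$
Let $N\to\infty$, cancel $\delta$, and let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem-3.5}
Assume in addition that $\alpha(R')>\alpha(R)$ for all $R'\subsetneq R$. Then $R$ is rational.
\end{lem}

\begin{proof}
Let $p=\dim R$; we may assume $0<p<d$. Let $R_n$ be the span of
$$\Lambda_n=\{z\in\Z^d:\;|z|_\infty\leq b^n,\ |\pi z|\leq b^{-dn}\}.$$
The exterior product of $p+1$ vectors of $\Lambda_n\cup\Lambda_{n+1}$ is integral and has norm $O(b^{(p-d)n})$. So it vanishes for large $n$, and
\begin{equation}\label{e-3.4}
\dim(R_n+R_{n+1})\leq p.
\end{equation}
Express a unit vector $v\in R_n$ in a basis taken from $\Lambda_n$. By Cramer's rule the coefficients are $O(b^{(p-1)n})$, so $|\pi v|=O(b^{-n})$. Thus every limit point of $(R_n)$ is a subspace of $R$.

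If two values $x,x'$ of $X_n$ satisfy $[\pi x]_{(d+2)n}=[\pi x']_{(d+2)n}$ and $n$ is large, then $b^n(x-x')\in\Lambda_n$. Hence $\pi_{R_n}X_n$ is a function of $[\pi X_n]_{(d+2)n}$. By Lemmas \ref{lem-3.2}(i) and \ref{lem-3.4},
$$\alpha(R_n)\leq H(\pi_{R_n}X_n)/n\leq\alpha(R)+o(1).$$
By lower semi-continuity, every limit point $R'$ of $(R_n)$ has $\alpha(R')\leq\alpha(R)$, and so $R'=R$. Therefore $R_n\to R$, and $\dim R_n=p$ for large $n$. By (\ref{e-3.4}) the sequence is eventually constant, so $R=R_n$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-3.1}}
The inequality $\alpha(V)\leq\min\{h,d-k\}$ follows from Lemma \ref{lem-3.2}(iii). By the same lemma, $\alpha(U)+\dim U$ is non-decreasing in $U$. Choose $W\supset V$ maximal with $\alpha(W)+\dim W=\alpha(V)+k$. Then $W$ is unsaturated. Next choose $R\subset W$ minimal with $\alpha(R)=\alpha(W)$.

We check that $R$ is unsaturated. Let $U\supsetneq R$. If $U\subset W$, then $\alpha(U)=\alpha(R)$ and the required inequality is clear. Otherwise, since $\alpha(U\cap W)=\alpha(W)$, Lemma \ref{lem-3.2}(iv) gives
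$$
\alpha(U)\geq\alpha(U+W)>\alpha(W)-(\dim(U+W)-\dim W)\geq\alpha(R)-(\dim U-\dim R).
$$

By Lemma \ref{lem-3.5}, $R$ is rational (this is trivial if $R=\R^d$). As $V+R\subset W$ and $V$ is non-resonant,
$$
\alpha(V)=\alpha(R)+\dim W-k\geq\alpha(R)+\min\{d-k,\dim R\}\geq\min\{d-k,h\}.
$$
In the last step we used $\alpha(R)+\dim R\geq\alpha(\{0\})=h$. \qed

\section{Upper estimates}\label{S-4}

A set $S\subset\R^d$ is {\it $r$-flat in the direction $V$} if $|\pi_V(x-y)|\leq r|x-y|$ for all $x,y\in S$. Each point of $M$ has a neighbourhood in $M$ that is $r$-flat in the direction of the tangent plane at that point. A {\it cube of level $n$} is a $b$-adic cube of side $b^{-n}$. The next proof adapts Misiurewicz's argument for the variational principle.

\begin{pro}\label{pro-4.1}
Let $V$ be non-resonant, $\mu\in\M(T)$ and $\epsilon>0$. There are $r>0$ and $n_0$ with the following property. If $S\subset[0,1)^d$ is $r$-flat in the direction $V$ and $n\geq n_0$, then $\{x\in S:\rho(E_n(x),\mu)<r\}$ meets at most $b^{n(\hh(\mu)+\epsilon)}$ cubes of level $n$.
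\end{pro}

\begin{proof}
Suppose not. Then there are $r_l\to0$, $n_l\to\infty$ and $r_l$-flat finite sets $S_l$, whose points lie in distinct cubes of level $n_l$, such that $\#S_l>b^{n_l(\hh(\mu)+\epsilon)}$ and $\rho(E_{n_l}(x),\mu)<r_l$ on $S_l$. Let $Q_l$ be the law of the digit sequence $(\omega_j)_{j\geq1}$ of a uniformly chosen point of $S_l$. Along a subsequence, $\overline Q_l=n_l^{-1}\sum_{j<n_l}\sigma^jQ_l$ converges to a shift-invariant measure $Q$, whose image on $\T^d$ is $\mu$.

Fix $m$, and for $w\in A^m$ put $\Psi(w)=[\pi_V\sum_{i\leq m}w_ib^{-i}]_m$. Let $l$ be so large that $r_l\leq b^{-m}$. By flatness, once $\omega_1^j$ is given, $\pi_VX^{(j)}$ is determined up to $O(b^{-m})$. So $\Psi(\omega_{j+1}^{j+m})$ takes $O(1)$ values, and under $Q_l$,
$$
H(\omega_{j+1}^{j+m}\mid\omega_1^j)\leq H\big(\omega_{j+1}^{j+m}\mid\Psi(\omega_{j+1}^{j+m})\big)+O(1).
$$
Sum over $j<n_l$. The left-hand sides add up to at least $m\log\#S_l-O(m^2)$. On the right we use the concavity of conditional entropy, and then let $l\to\infty$. This gives
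$$
\hh(\mu)+\epsilon\leq\frac1m\Big(H_Q(\omega_1^m)-H_Q(\Psi(\omega_1^m))\Big)+O\Big(\frac1m\Big).
$$
By concavity, $H_Q(\Psi(\omega_1^m))$ is at least the average of the same entropy over the ergodic components of $Q$. Apply Theorem \ref{thm-3.1} to each component and let $m\to\infty$. By dominated convergence, the upper limit of the right-hand side is at most $\hh(\mu)$, a contradiction.
\end{proof}

The same bound, multiplied by a constant, holds for flat sets of bounded diameter anywhere in $\R^d$.

\begin{cor}\label{cor-4.2}
Let $\C\subset\M(T)$ be compact and non-empty. The set of $x\in M^*$ such that $(E_n(x))$ has a limit point in $\C$ has Hausdorff dimension at most $\gamma:=\sup_{\C}\hh$.
\end{cor}

\begin{proof}
Fix $\epsilon>0$ and a point of $M^*$, with tangent plane $V$. Cover $\C$ by finitely many of the balls provided by Proposition \ref{pro-4.1}. Choose a bounded neighbourhood $O$ of the point in $M$ that is flat enough for all of them.

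The points $x\in O$ for which $E_n(x)$ lies in one of these balls are covered by at most a constant times $b^{n(\gamma+\epsilon)}$ cubes of level $n$. So the points for which this happens infinitely often form a set of dimension at most $\gamma+\epsilon$. Countably many sets $O$ cover $M^*$, and $\epsilon$ is arbitrary.
\end{proof}

\section{A lower estimate for all translates of a plane}\label{S-5}

This section is devoted to the following proposition, which is the core of the paper.

\begin{pro}\label{pro-5.1}
Let $V$ be non-resonant, and let $D\subset V$ be a ball. Let $\mu\in\M(T)$, $0<\gamma<h(\mu)-(d-k)$ and $r>0$. Then for all large $N$ and {\em every} $y\in\R^d$,
$$
|\{v\in D:\;\rho(E_N(y+v),\mu)<r\}|\geq b^{(\gamma-k)N}.
$$
\end{pro}

By Theorem \ref{thm-2.1}(i), after decreasing $r$, we may assume that $\mu$ is ergodic. Fix $\gamma<\gamma_2<\gamma_1<h(\mu)-(d-k)$. Write $\pi=\pi_V$ and $o=(\frac12,\ldots,\frac12)$, and let $B(x,s)$ denote a closed ball in $\R^d$. In this section constants may also depend on $V$.

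The plane $V$ lies in no proper rational subspace, so it is dense in $\T^d$. By compactness there is $R_0$ such that
\begin{equation}\label{e-5.1}
\forall z\in\R^d\quad\exists\,v\in V,\ a\in\Z^d:\qquad|v|\leq R_0,\quad z+v-a\in B(o,1/8).
\end{equation}

\subsection{Most translates}
Let $D_0=V\cap B(0,1/16)$, and let $\mathcal Y_n$ be the set of $y\in[0,1)^d$ such that
$$|\{v\in D_0:\;\rho(E_n(y+v),\mu)<r/4\}|\geq b^{(\gamma_1-k)n}.$$

\begin{lem}\label{lem-5.2}
$\lambda(\mathcal Y_n)\to1$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ be small, and let $r'<r/8$ be small in terms of $\epsilon$. Put $f_n(y)=|\{v\in D_0:\rho(E_n(y+v),\mu)<r'\}|$. As $\mu$ is ergodic, $\hh(\mu)=h(\mu)-(d-k)$. Proposition \ref{pro-4.1}, Fubini's theorem and Theorem \ref{thm-2.1}(ii) give, for large $n$,
$$
\sup f_n\leq Cb^{n(h(\mu)-d+\epsilon)},\qquad\int f_n\,d\lambda\geq|D_0|\,b^{n(h(\mu)-d-\epsilon)}.
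$$
Hence $Y_n=\{y:f_n(y)\geq b^{n(h(\mu)-d-2\epsilon)}\}$ has measure at least $b^{-3\epsilon n}$ for large $n$.

By Lemma \ref{lem-2.2}, for all $y$ outside a set of measure $o(1)$ there is $y'\in Y_n$ whose first $n$ digits differ from those of $y$ in $O(\sqrt\epsilon\,n)$ places. If $\epsilon$ is small, (\ref{e-2.2}) gives $\rho(E_n(y+v),E_n(y'+v))<r/8$ for all $v$. We may also assume $h(\mu)-d-2\epsilon>\gamma_1-k$. Then $y\in\mathcal Y_n$.
\end{proof}

\subsection{A random walk on the offsets}
We describe a plane parallel to $V$ by its {\it offset} $t\in V^\perp$, so that the plane is $\pi^{-1}(t)$. Let $W=\pi B(o,1/4)$.

Fix a large $n$, and partition $V^\perp$ into a grid of half-open cubes of diameter $b^{-n}/8$. Those that meet $W$ are called {\it cells}. There are at most $C_1b^{(d-k)n}$ cells, where $C_1\geq1$ does not depend on $n$. A cell is {\it good} if it contains $\pi y$ for some $y\in\mathcal Y_n\cap B(o,3/8)$, and {\it bad} otherwise.

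The part of $B(o,3/8)$ that projects into a given cell has volume at least a constant times $b^{-(d-k)n}$. So by Lemma \ref{lem-5.2}, there are at most $\eta_nb^{(d-k)n}$ bad cells, where $0<\eta_n\to0$.

Call $a\in\{0,\ldots,b^n-1\}^d$ {\it admissible} for a cell $c$ if $b^nt-\pi a\in W$ for all $t\in\bar c$. We now produce many admissible vectors. Choose $y\in B(o,3/8)$ with $\pi y\in c$, taking $y\in\mathcal Y_n$ if $c$ is good. For $v\in D_0$, apply (\ref{e-5.1}) to $z=b^n(y+v)$. We obtain $a\in\Z^d$ with
$$
b^n\pi y-\pi a\in\pi B(o,1/8),\qquad|y+v-b^{-n}a|=O(b^{-n}).
$$
Since $y+v\in B(o,7/16)$, this $a$ lies in $\{0,\ldots,b^n-1\}^d$ when $n$ is large. It is admissible because $b^nc$ has diameter $1/8$. Each $a$ arises from a set of vectors $v$ of volume $O(b^{-kn})$.

Together with (\ref{e-2.1}), this shows that for large $n$ we can attach to each cell $c$ a set $\A(c)$ of admissible vectors such that:
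\begin{itemize}
\item[(A1)] $\#\A(c)\geq2$ for every cell $c$;
\item[(A2)] if $c$ is good, then $\#\A(c)\geq b^{\gamma_2n}$, and $\rho(E_n(x),\mu)<r/2$ whenever $a\in\A(c)$ and $x\in b^{-n}(a+[0,1]^d)$.
\end{itemize}

Given $t_0\in W$, define a random walk as follows. Let $c_j$ be the cell containing $t_j$. Choose $a_j$ uniformly from $\A(c_j)$, and put
\begin{equation}\label{e-5.2}
t_{j+1}=b^nt_j-\pi a_j\in W.
\end{equation}

\begin{lem}\label{lem-5.3}
If $n$ is large, then
$$
\zeta_n:=\limsup_{L\to\infty}\;\sup_{t_0\in W}\;\frac1L\,\EE\,\#\{0\leq j<L:\;c_j\mbox{ is bad}\}\leq\frac{\log(2C_1)}{\log(1/\eta_n)}.
$$
\end{lem}

\begin{proof}
The triples $\xi_j=(t_j,c_j,a_j)$ lie in the compact space
$$\Xi=\{(t,c,a):\;c\mbox{ is a cell},\ t\in W\cap\bar c,\ a\in\A(c)\},$$
in which $c$ and $a$ are discrete coordinates. Choose lengths and starting points that realize $\zeta_n$, average the corresponding laws over time, and pass to a weak$^*$ limit. We get a shift-invariant measure $Q$ on $\Xi^\Z$ with $Q(c_0\mbox{ is bad})=\zeta_n$. It satisfies (\ref{e-5.2}) almost surely, and
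\begin{equation}\label{e-5.3}
\mbox{given $(\xi_j)_{j<0}$, $t_0$ and $c_0$, the vector $a_0$ is uniform on $\A(c_0)$.}
\end{equation}
Indeed, (\ref{e-5.3}) is a family of identities between integrals of continuous functions, so it passes to the limit.

Invariant sets are measurable, modulo null sets, with respect to $(\xi_j)_{j<0}$. So almost every ergodic component of $Q$ also satisfies (\ref{e-5.3}). We may therefore assume that $Q$ is ergodic and that $p:=Q(c_0\mbox{ is bad})\geq\zeta_n$.

Let $\chi$ be the entropy of the process $(a_j)$, and put $u=\EE\log\#\A(c_0)$. By (A1), $u>0$. Iterating (\ref{e-5.2}) gives
$$
t_0=\pi\sum_{j\geq0}a_jb^{-n(j+1)}.
$$
So Theorem \ref{thm-3.1}, applied in base $b^n$, yields
\begin{equation}\label{e-5.4}
\lim_{L\to\infty}\frac1LH_{nL}(t_0)=\min\{\chi,\;n(d-k)\}.
\end{equation}

By (\ref{e-5.3}) and the chain rule, $H(a_0,\ldots,a_{L-1}\mid t_0)\geq Lu$. The vectors $a_0,\ldots,a_{L-1}$ determine $[t_0]_{nL}$ up to $O(1)$ choices. Hence
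$$H(a_0,\ldots,a_{L-1})\geq H_{nL}(t_0)+Lu-O(1).$$
With (\ref{e-5.4}), this gives $\chi\geq\min\{\chi,n(d-k)\}+u$. Since $u>0$, we conclude that
$$\chi\geq n(d-k)+u.$$

On the other hand, $\chi\leq H(a_0)\leq H(c_0)+H(a_0\mid c_0)=H(c_0)+u$. Thus $H(c_0)\geq n(d-k)$. Conditioning on whether $c_0$ is bad, we get
$$
n(d-k)\leq H(c_0)\leq\log2+p\log\big(\eta_nb^{(d-k)n}\big)+(1-p)\log\big(C_1b^{(d-k)n}\big).
$$
Therefore $p\log(1/\eta_n)\leq\log(2C_1)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro-5.1}}
Choose $\epsilon>0$ with $\epsilon\sqrt d<r/4$ and $\gamma_3:=(1-\epsilon)\gamma_2>\gamma$. By Lemma \ref{lem-5.3} we can fix $n$ with $\zeta_n<\epsilon/2$.

Let $L$ be large and let $t_0\in W$ be arbitrary. By Markov's inequality, with probability at least $1/2$, at most $\epsilon L$ of the cells $c_0,\ldots,c_{L-1}$ are bad. By (A2), each sequence $(a_0,\ldots,a_{L-1})$ of this kind has probability at most $b^{-\gamma_3nL}$. So there are at least $\frac12b^{\gamma_3nL}$ such sequences.

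Each of them defines a different cube of level $nL$ in $[0,1]^d$, namely
$$\sum_{j<L}a_jb^{-n(j+1)}+b^{-nL}[0,1]^d.$$
Since $t_L\in W$, the plane $\pi^{-1}(t_0)$ passes within $b^{-nL}/4$ of its centre. So the cube contains a $k$-dimensional disc of the plane of radius $b^{-nL}/4$. For $x$ in the cube, (A2) and the convexity of $\rho$ give $\rho(E_{nL}(x),\mu)<r/2+\epsilon\sqrt d<3r/4$. Hence, for a constant $C_2>0$, all large $L$ and all $t_0\in W$,
\begin{equation}\label{e-5.5}
|\{x\in\pi^{-1}(t_0)\cap[0,1]^d:\;\rho(E_{nL}(x),\mu)<3r/4\}|\geq C_2b^{(\gamma_3-k)nL}.
\end{equation}

Finally, fix $j_0$ so that $b^{j_0}D$ has radius at least $R_0+\sqrt d$. Given $y$, apply (\ref{e-5.1}) to the centre of $b^{j_0}(y+D)$. It shows that this disc contains an integer translate of $\pi^{-1}(t_0)\cap[0,1]^d$ for some $t_0\in W$. Take $L=\lfloor(N-j_0)/n\rfloor$. Then $\rho(E_N(x),E_{nL}(b^{j_0}x))\to0$ uniformly in $x$ as $N\to\infty$. As $\gamma_3>\gamma$, the proposition follows from (\ref{e-5.5}). \qed

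\section{Proofs of the main results}\label{S-6}

Throughout this section $\psi$ is a chart of $M$, and $\D_n$ is the family of closed cubes of level $n$ in $[0,1]^k$.

\subsection{From planes to manifolds}
We say that $D\in\D_n$ is {\it $(\mu,r,\gamma,N)$-good} if it contains at least $b^{\gamma N}$ cubes $D'\in\D_{n+N}$ such that
$$\rho(E_N(b^n\psi(u)),\mu)<r\qquad\mbox{for all }u\in D'.$$

\begin{lem}\label{lem-6.1}
Let $\psi(u_0)\in M^*$, $\mu\in\M(T)$, $0<\gamma<h(\mu)-(d-k)$ and $r>0$. For every large $N$ there is a neighbourhood $O$ of $u_0$ such that all the $b$-adic cubes contained in $O$ are $(\mu,r,\gamma,N)$-good.
\end{lem}

\begin{proof}
Let $\Lambda$ be the derivative of $\psi$ at $u_0$. Apply Proposition \ref{pro-5.1} to a ball in $\Lambda([0,1]^k)$, with $r/2$ and a slightly larger $\gamma$. For all large $N$ and all $y$, the set
$$\{u\in[0,1]^k:\;\rho(E_N(y+\Lambda u),\mu)<r/2\}$$
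then has volume at least $b^{(\gamma-k)N}$. So it meets at least $b^{\gamma N}$ cubes of $\D_N$.

Let $D=u_D+b^{-n}[0,1]^k$ lie in a sufficiently small neighbourhood of $u_0$, and put $y=b^n\psi(u_D)$. Since $\psi$ is $C^1$,
$$|b^n\psi(u_D+b^{-n}u)-y-\Lambda u|\leq b^{-N}\qquad\mbox{for all }u\in[0,1]^k.$$
The conclusion follows from (\ref{e-2.1}) if $N$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.2}}
Part (ii) is Corollary \ref{cor-4.2} with $\C=\{\mu\}$. For (i), it suffices to find, in an arbitrary chart, a non-empty subset of $G_\mu\cap M^*$ of dimension at least $\gamma:=h(\mu)-(d-k)$.

Put $\mu_i=(1-1/i)\mu+\lambda/i$, so that $h(\mu_i)>d-k$. Choose $0<\gamma_i<h(\mu_i)-(d-k)$ with $\gamma_i\to\gamma$. Call a cube {\it $(i,N)$-good} if it is $(\mu_i,1/i,\gamma_i,N)$-good. Cover $\psi^{-1}(M\setminus M^*)$ by compact subsets $F_1,F_2,\ldots$ of $C^1$ hypersurfaces of $\R^k$. Fix a sequence $j(1),j(2),\ldots$ in which every positive integer occurs infinitely often.

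We build a tree of cubes with root $[0,1]^k$. At step $l$, each current cube $D$, say of level $n$, is treated as follows.
\begin{itemize}
\item[(a)] Among the pairs $(i,N)$ with $i\leq N\leq\sqrt n$ for which $D$ is $(i,N)$-good, choose one with the largest $i$. Replace $D$ by $\lceil b^{\gamma_iN}\rceil$ of the subcubes provided by the definition. If there is no such pair, keep $D$.
\item[(b)] Replace each resulting cube by a single subcube two levels deeper, chosen disjoint from $F_{j(l)}$ if that is possible.
\end{itemize}
Distribute mass equally among the children of each cube. Consider an infinite branch, with limit point $u$.

We claim that $\psi(u)\in M^*$. Suppose that $u\in F_j$. In a small cube containing $u$, the set $F_j$ lies in a slab around a hyperplane, whose thickness is negligible compared with the side of the cube. Such a slab cannot meet all the corner subcubes of relative side $b^{-2}\leq1/4$. So at a late step $l$ with $j(l)=j$, operation (b) selects a cube disjoint from $F_j$, a contradiction.

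By Lemma \ref{lem-6.1}, for each $i$ there is $N\geq i$ such that all sufficiently small cubes containing $u$ are $(i,N)$-good. So the pairs $(i_l,N_l)$ chosen along the branch exist for large $l$, and $i_l\to\infty$. The lengths $N_l\geq i_l$ tend to infinity, and they are negligible compared with the current level.

It follows that the digits used in (b) have density zero. The empirical measure of the $l$-th block is within $1/i_l$ of $\mu_{i_l}$, so $E_n(\psi(u))\to\mu$. Moreover, the mass of the cube of level $n$ on the branch is at most $b^{-\gamma n+o(n)}$.

This holds along every branch. By Billingsley's lemma, the set of limit points has dimension at least $\gamma$. Its image under the bi-Lipschitz map $\psi$ is the required set. \qed

\subsection{Proof of Theorem \ref{thm-1.3}}
The supremum defining $H(w)$ is attained at some $\mu$, and $S_n\Phi/n\to w$ on $G_\mu$. So the lower bound follows from Theorem \ref{thm-1.2}(i).

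For the upper bound, the ergodic decomposition shows that if $\phi$ satisfies (\ref{e-1.2}), then
\begin{equation}\label{e-6.1}
\hh(\nu)+\int\phi\,d\nu\leq\max\{\beta(\phi),\;P(\phi)-(d-k)\}=P(\phi)-(d-k)
\end{equation}
for all $\nu\in\M(T)$. Take $\phi=q\cdot\Phi$. Then $\hh\leq H(w)-(d-k)$ on the compact set $\{\nu\in\M(T):\int\Phi\,d\nu=w\}$, and Corollary \ref{cor-4.2} applies. \qed

\subsection{Proof of Theorem \ref{thm-1.4}}
(i) Translates of $M$ are non-resonant, so we may take $y=0$. Let $\mu\in\mathcal O$ with $I(\mu)<\infty$. After mixing $\mu$ with a small multiple of $\lambda$, we may assume $h(\mu)>d-k$. Let $0<\gamma<h(\mu)-(d-k)$, and choose $r$ so that $\mathcal O$ contains the $2r$-ball around $\mu$.

Since $M^*$ is dense, Lemma \ref{lem-6.1} gives $N$ and a cube all of whose $b$-adic subcubes are $(\mu,r,\gamma,N)$-good. Iterating, we find for large $n$ at least a constant times $b^{\gamma n}$ cubes of $\D_n$ on which $\rho(E_n(\psi(u)),\mu)<2r$. So the lower limit is at least $\gamma-k$, which can be taken arbitrarily close to $-I(\mu)$.

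(ii) Fix $\epsilon>0$. For $\mu\in\M(T)$, choose $r=r(\mu)<\epsilon$ so that Theorem \ref{thm-2.1}(ii) holds with radius $2r$. By Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma, for almost every $y$ and all large $n$,
\begin{equation}\label{e-6.2}
|\{u:\;\rho(E_n(\psi(u)+y),\mu)<2r\}|\leq b^{n(h(\mu)-d+2\epsilon)}.
\end{equation}
If $\rho(E_n(\psi(u)+y),\mu)<r$ at one point $u$ and $n$ is large, then by (\ref{e-2.1}) the set in (\ref{e-6.2}) contains a cube of $\D_n$. So if $h(\mu)<d-k-2\epsilon$, there is no such point for large $n$.

Cover $\M(T)$ by finitely many of the balls with centre $\mu$ and radius $r(\mu)$. For large $n$ they contain all the measures $E_n(x)$. So for almost every $y$ and every closed $\C$, the upper limit in (ii) is at most
$$
\sup\{h(\mu)-d+2\epsilon:\;\mu\in\M(T),\ \rho(\mu,\C)\leq\epsilon,\ h(\mu)\geq d-k-2\epsilon\}.
$$
Let $\epsilon\to0$ along a sequence, and use the upper semi-continuity of $h$.

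(iii) Cover $\M(T)$ by finitely many small balls as in Proposition \ref{pro-4.1}. This shows that the upper limit is at most
$$\sup_{\nu\in\M(T)}\Big\{\hh(\nu)+\int\phi\,d\nu\Big\}-k,$$
uniformly in $y$. By (\ref{e-6.1}), this is at most $P(\phi)-d$.

Conversely, let $\mu$ attain $P(\phi)$. Then $h(\mu)\geq P(\phi)-\beta(\phi)\geq d-k$. Apply Proposition \ref{pro-5.1} to $(1-\epsilon)\mu+\epsilon\lambda$, and let $\epsilon\to0$. The lower limit is at least $h(\mu)-d+\int\phi\,d\mu=P(\phi)-d$, uniformly in $y$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-1.5}]
Outside a countable set, $J$ is covered by intervals on which $f=(f_1,\ldots,f_d)$ is a bi-Lipschitz embedding. Their images are non-resonant curves. The lower bound follows from Theorem \ref{thm-1.2}(i), applied to $\mu_1\times\cdots\times\mu_d$.

For the upper bound, apply Corollary \ref{cor-4.2} to the set of invariant measures with marginals $\mu_1,\ldots,\mu_d$. Since the $\mu_i$ are ergodic, almost all ergodic components of such a measure have the same marginals. So their entropy is at most $\sum_ih(\mu_i)$.
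\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1.6}]
Let $\C$ be the set of invariant measures supported on $K$. By Furstenberg's formula \cite{Fur67} and the variational principle, $\dimh K=\max_\C h$. Apply Theorem \ref{thm-1.2}(i) to a maximizing measure, and Corollary \ref{cor-4.2} to $\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1.7}]
The case $\mathcal S=\emptyset$ is Borel's theorem. Otherwise, identify polynomials with their coefficient vectors in $\Z^d$. Let $p_1,p_2,\ldots$ be the primitive vectors proportional to elements of $\mathcal S$. Let $\lambda_i$ be the Haar measure of the subtorus $\{z:p_i\cdot z=0\}$. It is invariant and has entropy $d-1$.

Choose weights $w_i>0$ with sum $1$, and put $\mu=(1-\epsilon)\lambda+\epsilon\sum_iw_i\lambda_i$. Then $h(\mu)=d-\epsilon$. By Theorem \ref{thm-1.2}(i), the numbers $x$ with $(x,\ldots,x^d)\in G_\mu$ form a set of dimension at least $1-\epsilon$.

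For such $x$, the number $p(x)$ is generic for the image of $\mu$ under $z\mapsto p\cdot z$. The image of $\lambda_i$ is the point mass at $0$ if $p$ is proportional to $p_i$, and is Lebesgue measure otherwise. So $x$ has the stated property. Let $\epsilon\to0$.
\end{proof}

\section{An example}\label{S-7}

We show that for a non-ergodic measure the dimension may depend on the position of the manifold. In particular, neither bound in Theorem \ref{thm-1.2} can be improved in general.

\begin{ex}\label{ex-7.1}
Let $d=2$, $0<p\leq1/2$ and $\mu=(1-p)\lambda+p\delta_0$. There is a line $M$ of irrational slope such that
$$\dimh(G_\mu\cap M)=\hh(\mu)=1-p,$$
whereas $\dimh(G_\mu\cap(M+y))=h(\mu)-1=1-2p$ for almost every $y$.
\end{ex}

\begin{proof}[Construction]
The statement about almost every $y$ holds for any line of irrational slope. The lower bound is Theorem \ref{thm-1.2}(i). For the upper bound, (\ref{e-6.2}) and (\ref{e-2.1}) show that, in any chart and for all large $n$, the points with $\rho(E_n,\mu)<r$ meet at most $b^{n(h(\mu)-1+2\epsilon)}$ intervals of $\D_n$.

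Choose integers $m_1<N_1<n_1<m_2<N_2<n_2<\cdots$, each dividing the next, with consecutive ratios tending to infinity. Let $\vartheta=\sum_ib^{-n_i}$ and $M=\{(x,\vartheta x):x\in\R\}$. Call a position $j\in(N_i,N_{i+1}]$ {\it frozen} if the fractional part of $j/m_i$ is less than $p$. All other positions are {\it free}.

Let $x=\sum_jx_jb^{-j}$, where $x_j=0$ at the frozen positions and the other digits are independent and uniform. The free positions have density $1-p$, so the law of $x$ has dimension $1-p$. In view of Theorem \ref{thm-1.2}(ii), it suffices to show that $(x,\vartheta x)\in G_\mu$ almost surely. Fix a large integer $K$, and write $\|\cdot\|$ for the distance to $\Z$.

First consider frozen times $j\in(N_i,N_{i+1}]$. Discard those within $n_{i-1}+K$ of an end of their run of frozen positions, and those in $(n_i-K,n_i+N_i]$. The discarded times have density zero. For the remaining ones $\|b^jx\|\leq b^{-K}$, and we estimate the terms of $b^j\vartheta x=\sum_lb^{j-n_l}x$ as follows.
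\begin{itemize}
\item If $l<i$, all positions in $(j-n_l,j+K]$ are frozen, so $\|b^{j-n_l}x\|\leq b^{-n_l-K}$.
\item If $l=i$, then either $j-n_i\leq-K$, or $j-n_i$ lies in $(N_i,N_{i+1}]$ and is congruent to $j$ modulo $m_i$. In both cases $\|b^{j-n_i}x\|\leq b^{-K}$.
\item The terms with $l>i$ have sum $o(1)$ as $i\to\infty$.
\end{itemize}
Thus $T^j(x,\vartheta x)$ is within $O(b^{-K})+o(1)$ of $0$. As $K$ is arbitrary, the frozen times contribute $p\delta_0$.

Next consider free times. Let $(q_1,q_2)\in\Z^2\setminus\{0\}$, $\xi=q_1+q_2\vartheta\neq0$ and $z_j=\exp(2\pi\sqrt{-1}\,b^j\xi x)$. Up to an error $O_\xi(b^{-K})$, the variable $z_j$ is a function of $x_1,\ldots,x_{j+K}$. For all free $j$ outside a set of density zero, the positions in $(j-K,j+K]$ are free. For such $j$, and $K$ large in terms of $\xi$,
$$
|\EE(z_j\mid x_1,\ldots,x_{j-K})|\leq b^{-2K}\Big|\sum_{a=0}^{b^{2K}-1}e^{2\pi\sqrt{-1}\,a\xi b^{-K}}\Big|+O_\xi(b^{-K})=O_\xi(b^{-K}).
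$$
Apply the strong law for bounded martingale differences in each residue class modulo $2K$, and let $K\to\infty$. Almost surely, the average of $z_j$ over the free times tends to $0$. By Weyl's criterion, the free times contribute $(1-p)\lambda$.
\end{proof}

\appendix
\section{Main notation}\label{A}

\begin{center}
\begin{footnotesize}
\begin{tabular}{p{1.2in}p{3.5in}}
\hline
$T$, $\lambda$ & Multiplication by $b$ and Haar measure on $\T^d$\\
$\M$, $\M(T)$ & Probability measures and invariant probability measures\\
$E_n(x)$, $G_\mu$ & Empirical measure and set of generic points (Section \ref{S-1})\\
$h(\mu)$, $\hh(\mu)$ & Entropy to base $b$ and its truncation (Section \ref{S-1})\\
$M^*$ & Points of $M$ with non-resonant tangent plane\\
$P(\phi)$, $\beta(\phi)$ & Pressure and maximal ergodic average\\
$\rho$ & Metric on $\M$ (Section \ref{S-2})\\
$\pi_U$ & Orthogonal projection with kernel $U$\\
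$[Y]_s$, $H_s(Y)$ & Discretization and entropy at scale $b^{-s}$ (Section \ref{S-2})\\
$\alpha(U)$ & Entropy dimension of $\pi_UX$ (Section \ref{S-3})\\
$\A(c)$ & Digit blocks allowed at the cell $c$ (Section \ref{S-5})\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}

\end{document}
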